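\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\type}{\mathfrak{t}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\forces}{\Vdash}
\newcommand{\fulltree}{{{}^{<\omega}2}}
\newcommand{\level}{{{}^{n}2}}
\newcommand{\bairespace}{{{}^{\omega}\omega}}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of universal Sacks-indestructibility}
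\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schembecker proved that if a family of reals of arithmetical type survives the countable product $\Sa^{\aleph_0}$ of Sacks forcing, then it survives all countably supported products and iterations of Sacks forcing.
We give a short, self-contained proof, which consists of two applications of the classical fusion lemma.

The same argument extends the theorem from arithmetical formulas to $\Pi^1_2$-formulas.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC_Intro}

Many families of reals are characterized by the absence of a certain kind of real.
No infinite set is almost disjoint from all members of a mad family, and no function dominates all members of an unbounded family.
A real of the forbidden kind is called an intruder.
A forcing $\PP$ preserves a family, or the family is $\PP$-indestructible, iff $\PP$ forces that it has no intruder.

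For Sacks forcing $\Sa$ the number of generic reals matters.
Brendle and Yatabe \cite{BrendleYatabe} showed that, consistently, a mad family may survive one Sacks real and be destroyed by an iteration.
In contrast, Fischer and Schrittesser \cite{FischerSchrittesser} constructed in $L$ a maximal eventually different family with the following property, and Fischer and Schembecker \cite{Partitions} obtained such a partition of Baire space into compact sets from $\mathsf{CH}$.

\begin{definition*}
A family is universally Sacks-indestructible iff all countably supported products and all countably supported iterations of $\Sa$ preserve it.
\end{definition*}

In \cite{Universal} Fischer and Schembecker explained both examples by a general theorem.
It concerns families of arithmetical type, for which being an intruder is a conjunction of arithmetical conditions, each mentioning finitely many members of the family (see Definition~\ref{DEF_Type}).
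Mad families, independent families, ultrafilter bases and maximal cofinitary groups are all covered.
Our purpose is to give a simpler proof of their result \cite[Theorem~3.5]{Universal}, which is Theorem~\ref{THM_Main} below:

\begin{theorem*}
If $\Sa^{\aleph_0}$ preserves a family of arithmetical type, then that family is universally Sacks-indestructible.
\end{theorem*}

The proof in \cite{Universal}, the only one known to us, rests on two technical results.
One is a strong form of continuous reading of names \cite[Lemma~4]{FischerSchrittesser}, whose proof decides the splitting levels of an iterated condition and records them in a system of auxiliary maps.
The other \cite[Lemma~3.1]{Universal} translates the forcing relation of $\Sa^{\aleph_0}$ into a $\Pi^1_3$-statement, by an induction on formulas with a fusion for each universal quantifier.
The two are then linked by codes for continuous functions and $\Pi^1_1$-absoluteness.

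We replace all of this by the ordinary fusion lemma, used twice.
The product acts on the iteration by copying ground model trees into the coordinates of a condition.
The first fusion lets us move a name for a real to the product along this action.
There the real is not an intruder, and this fact has a witness which can be checked on finite initial segments.
The second fusion moves the witness back, because the action is associative.
No splitting node of an iterated condition has to be decided, and the forcing argument never looks at the defining formulas.
It yields the following (see Lemma~\ref{LEM_Transfer}):

\begin{lemma*}
Let $X$ be any set and $W$ a tree on $\omega \times X$.
If $\Sa^{\aleph_0}$ forces that every real lies in the projection of $W$, then so does every countably supported product or iteration of $\Sa$ of infinite length.
\end{lemma*}

Since $X$ is arbitrary, we also obtain a stronger theorem (see Corollary~\ref{COR_Pi12}):

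\begin{corollary*}
The theorem remains true if intruders are defined by $\Pi^1_2$-formulas.
\end{corollary*}

The ingredients have the following sources.
The plan of passing to the product and pulling a condition back is that of \cite{FischerSchrittesser} and \cite{Universal}, and our $q * s$ is the preimage condition of \cite[Definition~2.13]{Universal}.
The geometry behind it also appears in Kanovei's iterated perfect sets \cite{Kanovei} and in the cubes and prisms of Ciesielski and Pawlikowski \cite{CPA}.
The fusion lemma goes back to Baumgartner and Laver \cite{BaumgartnerLaver} for iterations and to Baumgartner \cite{Baumgartner} for products; compare also \cite[Lemma~2.7]{Universal}.
Handling an analytic statement by reading a name for its witness is a known device; see for example Schilhan \cite[Lemma~2.7]{Schilhan}, where it is used within a single iteration.
Our contribution is to carry the witness itself from the product to the iteration, which makes the remaining machinery unnecessary.

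Section~\ref{SEC_Prelim} defines the action and proves the fusion lemma, for products and iterations at once.
Section~\ref{SEC_Main} contains the proof of the theorem, and Section~\ref{SEC_Beyond} the extension to $\Pi^1_2$-formulas.

\section{Preliminaries}\label{SEC_Prelim}

Reals are elements of $\bairespace$, and $\Sa$ is the set of perfect subtrees of $\fulltree$, ordered by inclusion.
The material of this section is classical.
We include proofs so that nothing about products or iterations of $\Sa$ has to be quoted.

\begin{definition}
Let $S, T \in \Sa$ and $n < \omega$.
\begin{enumerate}
\item Let $e_T(\emptyset)$ be the shortest splitting node of $T$, and let $e_T(u \concat i)$ be the shortest splitting node of $T$ extending $e_T(u) \concat i$.
Thus $e_T$ is a bijection from $\fulltree$ onto the splitting nodes of $T$.
\item $T * S$, the copy of $S$ inside $T$, is the downward closure of $e_T[S]$.
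\item We identify $u \in \fulltree$ with the tree of all sequences comparable with $u$.
So $T * u$ consists of the nodes of $T$ comparable with $e_T(u)$.
The trees $T * u$ with $u \in \level$ are the $n$-pieces of $T$.
\item $S \leq_n T$ iff $S \subseteq T$ and $e_S(u) = e_T(u)$ whenever $|u| < n$.
\end{enumerate}
\end{definition}

\begin{remark}
We use four elementary facts about single trees.
\begin{enumerate}[(T1)]
\item $T * S$ is a perfect subtree of $T$ and is monotone in $S$.
Its splitting nodes are the images under $e_T$ of those of $S$.
Hence $e_{T * S} = e_T \circ e_S$, and so $*$ is associative.
Its neutral element is $\fulltree$.
\item The $n$-pieces cover $T$, and any two of them have finite intersection.
If $S \leq_n T$, then $S * u \subseteq T * u$ for all $u \in \level$.
\item If an $n$-piece $T * u$ is replaced by a perfect tree $R \subseteq T * u$ and the other $n$-pieces are kept, the result is a tree $T' \leq_n T$ with $T' * u = R$.
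\item If $T_{n+1} \leq_n T_n$ for all $n \geq m$, then $T := \bigcap_{n \geq m} T_n$ is perfect and $T \leq_n T_n$ for all $n \geq m$.
Indeed, $e_{T_n}(u)$ is constant for $n \geq \max(m, |u| + 1)$, and $T$ is the downward closure of these eventual values.
\end{enumerate}
\end{remark}

From now on $\PP$ is the countably supported iteration or product of $\Sa$ of length $\lambda$.
We use the notation for iterations.
A condition $p$ is defined on all of $\lambda$, and $p(\alpha)$ is a $\PP \restr \alpha$-name which the trivial condition forces to be a perfect tree.
Outside a countable set, the support of $p$, it names $\fulltree$.
Names which the trivial condition forces to be equal are identified.
We have $r \leq p$ iff $r \restr \alpha \forces r(\alpha) \subseteq p(\alpha)$ for all $\alpha < \lambda$.
For products, read ``tree'' for ``name of a tree'' and omit all references to forcing with $\PP \restr \alpha$.

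\begin{definition}
Let $q \in \PP$ and let $s$ be a ground model function from a countable subset of $\lambda$ to $\Sa$.
Define $q * s \in \PP$ by letting $(q * s)(\alpha)$ name $q(\alpha) * s(\alpha)$ if $\alpha \in \dom(s)$, and $q(\alpha)$ otherwise.
In particular, this defines $q * \sigma$ for finite $F \subseteq \lambda$ and $\sigma : F \to \level$.
\end{definition}

Let $I \subseteq \lambda$ be countable and let $\Sa^I$ be the full product.
For $s, t \in \Sa^I$, finite $F \subseteq I$ and $\sigma : F \to \level$, applying (T1) in each coordinate gives
\begin{equation}\label{EQ_Action}
q * s \leq q, \qquad t \leq s \ \Rightarrow \ q * t \leq q * s, \qquad (q * s) * \sigma = q * (s * \sigma).
\end{equation}

\begin{lemma}\label{LEM_Antichain}
Let $q \in \PP$, $n < \omega$ and let $F \subseteq \lambda$ be finite.
The conditions $q * \sigma$ for $\sigma : F \to \level$ are pairwise incompatible and form a maximal antichain below $q$.
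\end{lemma}

\begin{proof}
They are incompatible because, by (T2), no perfect tree lies in two different $n$-pieces of $q(\alpha)$.
Let $r \leq q$ and $\alpha \in F$.
Shrink $r(\alpha)$ to the nodes comparable with one sufficiently long node, so that $r \restr \alpha$ forces it to lie in a single $n$-piece of $q(\alpha)$.
Then extend $r \restr \alpha$ to decide the index $\sigma(\alpha) \in \level$ of this piece.
Doing this for each $\alpha \in F$ in turn extends $r$ to a condition below $q * \sigma$.
\end{proof}

\begin{lemma}[Fusion]\label{LEM_Fusion}
Let $p \in \PP$ and let $D_n \subseteq \PP$ be open dense for $n < \omega$.
There are $q \leq p$ and finite sets $F_0 \subseteq F_1 \subseteq \dots \subseteq \lambda$ such that $q * \sigma \in D_n$ for all $n < \omega$ and all $\sigma : F_n \to \level$.
\end{lemma}

\begin{proof}
Write $q' \leq_{F,n} q$ iff the trivial condition forces $q'(\alpha) \subseteq q(\alpha)$ for each $\alpha < \lambda$ and $q'(\alpha) \leq_n q(\alpha)$ for each $\alpha \in F$.
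This relation is transitive, and by (T2) it implies $q' * \sigma \leq q * \sigma$ for all $\sigma : F \to \level$.

First, given any $q \in \PP$, $\sigma : F \to \level$ and $r \leq q * \sigma$, we find $q' \leq_{F,n} q$ with $q' * \sigma \leq r$.
Put $\sigma(\alpha) := \emptyset$ for $\alpha \notin F$.
Let $q'(\alpha)$ name the following tree: if $r(\alpha)$ is contained in the piece $q(\alpha) * \sigma(\alpha)$, it is $q(\alpha)$ with that piece replaced by $r(\alpha)$; otherwise it is $q(\alpha)$.
Then $q'$ has countable support, and $q' \leq_{F,n} q$ by (T3).
Since $r \restr \alpha$ forces the first case, we have
\[
r \restr \alpha \forces (q' * \sigma)(\alpha) = r(\alpha).
\]
Hence $(q' * \sigma) \restr \alpha \leq r \restr \alpha$ by induction on $\alpha \leq \lambda$.

Now let $p_0 := p$.
Given $p_n$, fix an enumeration of its support of length at most $\omega$, and let $F_n$ collect the first $n$ entries of each of the enumerations fixed so far.
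Apply the previous paragraph successively to the finitely many $\sigma : F_n \to \level$, each time choosing $r \in D_n$.
As $D_n$ is open, this gives $p_{n+1} \leq_{F_n,n} p_n$ with $p_{n+1} * \sigma \in D_n$ for all these $\sigma$.

Let $q(\alpha)$ name $\bigcap_n p_n(\alpha)$.
For $\alpha \notin \bigcup_n F_n$ this is $\fulltree$, and for all other $\alpha$ fact (T4) applies.
So $q$ is a condition below $p$ with $q \leq_{F_n,n} p_{n+1}$ for every $n$.
Thus $q * \sigma \leq p_{n+1} * \sigma \in D_n$ for all $\sigma : F_n \to \level$.
\end{proof}

\section{Main Results}\label{SEC_Main}

We begin with the forcing argument.
It applies to any property of reals which has witnesses that can be checked on finite initial segments.

\begin{definition}
A tree on $\omega \times X$ is a set $W \subseteq \bigcup_{n < \omega} ({}^n\omega \times {}^nX)$ closed under restricting both coordinates to a smaller length.
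A $W$-witness for a real $g$ is a sequence $y \in {}^\omega X$ such that $(g \restr n, y \restr n) \in W$ for all $n < \omega$.
The projection of $W$ is the set of reals which have a $W$-witness.
\end{definition}

\begin{lemma}\label{LEM_Transfer}
Let $W$ be a tree on $\omega \times X$ and let $\lambda$ be infinite.
If $\Sa^{\aleph_0}$ forces that every real has a $W$-witness, then so does $\PP$.
\end{lemma}

\begin{proof}
Let $p \in \PP$ and let $\dot g$ be a $\PP$-name for a real.
We find an extension of $p$ forcing that $\dot g$ has a $W$-witness.

First, we move $\dot g$ to the product.
By Lemma~\ref{LEM_Fusion} there are $q \leq p$ and finite sets $F_n$ such that $q * \sigma$ decides $\dot g \restr n$ for all $\sigma : F_n \to \level$.
Let $I \subseteq \lambda$ be a countably infinite set containing every $F_n$, so that $\Sa^I \cong \Sa^{\aleph_0}$.
By \eqref{EQ_Action} the set
\[
E_n := \{ t \in \Sa^I \mid q * t \text{ decides } \dot g \restr n \}
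\]
is open.
It contains $\mathbf{1} * \sigma$ for all $\sigma : F_n \to \level$, where $\mathbf{1}$ is the trivial condition of $\Sa^I$, so it is dense by Lemma~\ref{LEM_Antichain}.
Let $\dot h$ be an $\Sa^I$-name for the union of all $a \in {}^{<\omega}\omega$ such that $q * t \forces_\PP a \subseteq \dot g$ for some $t$ in the generic filter.
These sequences $a$ are pairwise comparable because $t \mapsto q * t$ preserves the order, and they are arbitrarily long because the $E_n$ are dense.
So $\dot h$ names a real, and for all $t \in \Sa^I$ and $a \in {}^n\omega$
\begin{equation}\label{EQ_Name}
q * t \forces_\PP \dot g \restr n = a \quad \Longrightarrow \quad t \forces_{\Sa^I} \dot h \restr n = a.
\end{equation}

By hypothesis there is an $\Sa^I$-name $\dot y$ for a $W$-witness for $\dot h$.
Apply Lemma~\ref{LEM_Fusion} again, this time to $\Sa^I$.
We get $s \in \Sa^I$ and finite sets $K_0 \subseteq K_1 \subseteq \dots \subseteq I$ such that for all $\tau : K_n \to \level$
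\[
s * \tau \in E_n \quad \text{and} \quad s * \tau \text{ decides } \dot y \restr n.
\]

We claim that $q * s \leq p$ is as required.
Let $G$ be $\PP$-generic with $q * s \in G$, let $g := \dot g^G$, and work in $V[G]$.
By Lemma~\ref{LEM_Antichain}, for each $n$ there is a unique $\tau_n : K_n \to \level$ with $(q * s) * \tau_n \in G$.
Truncating $\tau_{n+1}$ gives a weaker condition, so uniqueness implies $\tau_n(\alpha) = \tau_{n+1}(\alpha) \restr n$ for $\alpha \in K_n$.
Hence the ground model conditions $t_n := s * \tau_n$ are decreasing, and by \eqref{EQ_Action}
\[
q * t_n = (q * s) * \tau_n \in G.
\]
Since $t_n \in E_n$, the condition $q * t_n$ decides $\dot g \restr n$, necessarily as $a_n := g \restr n$.
By \eqref{EQ_Name}, $t_n$ forces $\dot h \restr n = a_n$.
It also forces $\dot y \restr n = b_n$ for some $b_n \in {}^nX$.
As $\dot y$ names a $W$-witness for $\dot h$, it follows that $(a_n, b_n) \in W$.
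Finally, $t_{n+1} \leq t_n$ implies $b_n \subseteq b_{n+1}$.
Therefore $\bigcup_n b_n$ is a $W$-witness for $g$ in $V[G]$.
\end{proof}

Next, we recall the framework of \cite[Definition~3.2]{Universal}.

\begin{definition}\label{DEF_Type}
An arithmetical type $\type$ is given by arithmetical formulas $\psi_n(w_0, \dots, w_n)$ and $\chi_n(v, w_1, \dots, w_n)$ for $n < \omega$, whose free variables range over reals.
A set $\F \subseteq \bairespace$ is a family of type $\type$ iff each $\psi_n$ holds of any $n + 1$ distinct members of $\F$.
A real $g$ is an intruder for $\F$ iff $\chi_n(g, f_1, \dots, f_n)$ holds for all $n < \omega$ and all distinct $f_1, \dots, f_n \in \F$.
\end{definition}

To witness that $g$ is not an intruder, it suffices to name a condition that $g$ violates and to give Skolem functions for its negation.
This is the usual normal form for analytic sets:

\begin{lemma}\label{LEM_Tree}
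Let $\F$ be a family of arithmetical type.
There are a set $X$ and a tree $W$ on $\omega \times X$ such that, in every forcing extension, a real has a $W$-witness iff it is not an intruder for $\F$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of formulas $\neg\chi_n(v, f_1, \dots, f_n)$ with $n < \omega$ and distinct parameters $f_1, \dots, f_n \in \F$.
A real is not an intruder iff it satisfies some $\varphi \in \Phi$.
Put $\varphi$ in prenex form and replace its existential quantifiers by Skolem functions, coded into one real $z$.
In every forcing extension we then have
\[
\varphi(g) \iff \exists z \in \bairespace \ \forall k < \omega \ \theta_\varphi(g, z, k),
\]
where the truth value of $\theta_\varphi(g, z, k)$ is computed from $k$, the parameters of $\varphi$, and finitely many values of $g$ and $z$.

Let $X := \Phi \cup \omega$.
Besides $(\emptyset, \emptyset)$, put into $W$ all pairs $(a, \langle \varphi \rangle \concat c)$ with $\varphi \in \Phi$, $a \in {}^{m+1}\omega$ and $c \in {}^m\omega$ for some $m$, such that no instance of $\theta_\varphi$ is computed to be false from the values $a$ for $g$ and $c$ for $z$.
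The $W$-witnesses for $g$ are exactly the sequences $\langle \varphi \rangle \concat z$ with $\forall k \ \theta_\varphi(g, z, k)$.
\end{proof}

\begin{theorem}[Fischer, Schembecker]\label{THM_Main}
If $\Sa^{\aleph_0}$ preserves a family $\F$ of arithmetical type, then $\F$ is universally Sacks-indestructible.
\end{theorem}

\begin{proof}
For products and iterations of infinite length, apply Lemma~\ref{LEM_Transfer} to the tree from Lemma~\ref{LEM_Tree}.
A product or iteration of finite length is a complete suborder of the one of length $\omega$.
Since an intruder remains an intruder in any larger model, the finite case follows.
\end{proof}

\section{Beyond arithmetical types}\label{SEC_Beyond}

The complexity of the formulas $\chi_n$ was used only to obtain a tree.
For $\Pi^1_2$-formulas one is supplied by Shoenfield's construction (see \cite[Section~13]{Kanamori}), which we use in the following form.
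For every $\Sigma^1_2$-formula $\varphi(v)$ with real parameters and every uncountable cardinal $\kappa$, there is a tree $W_\varphi$ on $\omega \times \kappa$ such that, in every forcing extension in which $\kappa$ is uncountable, a real satisfies $\varphi$ iff it has a $W_\varphi$-witness.

\begin{corollary}\label{COR_Pi12}
Theorem~\ref{THM_Main} remains true if the formulas $\chi_n$ in Definition~\ref{DEF_Type} are allowed to be $\Pi^1_2$.
\end{corollary}

\begin{proof}
By Shoenfield absoluteness an intruder remains one in any further forcing extension, so we may again assume that $\lambda$ is infinite.
Fix a cardinal $\kappa$ larger than $|\PP|$ and $|\Sa^{\aleph_0}|$.
Define $\Phi$ as in the proof of Lemma~\ref{LEM_Tree}; it now consists of $\Sigma^1_2$-formulas.
Let $W$ consist of $(\emptyset, \emptyset)$ and all pairs $(a \concat k, \langle \varphi \rangle \concat c)$ with $\varphi \in \Phi$, $(a, c) \in W_\varphi$ and $k < \omega$.
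In the extensions by $\Sa^{\aleph_0}$ and by $\PP$, a real has a $W$-witness iff it is not an intruder for $\F$.
Now apply Lemma~\ref{LEM_Transfer}.
\end{proof}

\end{document}
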